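\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathcal G}
\newcommand{\re}{\operatorname{Re}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{propo}[thm]{Proposition}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem*{nb}{Remark}
\allowdisplaybreaks

\title{\textbf{No crossing and no cusp at blow-up points of order four for the semilinear heat equation}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $u$ be a solution of $\partial_tu=\Delta u+|u|^{p-1}u$ in the plane which blows up in finite time, and let $a$ be a blow-up point whose profile is given by a quartic form. For every $p>1$, we prove that $a$ is isolated unless this form is the fourth power of a linear form. In the remaining case, the blow-up set is tangent to infinite order to a single smooth curve. Thus it has no crossing, corner or cusp at $a$, and the $3/2$ power regime left open by Merle and Zaag never occurs. Profiles of any higher order whose real zeros are all double also force isolation, when $p$ is close to $1$. The obstruction lies beyond all orders: it comes from the factorial divergence of the formal center-stable manifold of the constant profile.
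\end{abstract}

\section{Introduction}
This paper deals with the equation
\begin{equation}\label{equ}
\partial_tu=\Delta u+|u|^{p-1}u,\qquad u(0)\in L^\infty(\R^2),\qquad p>1.
\end{equation}
Let $u$ blow up at time $T$, and let $\mathcal S$ be the set of its blow-up points. No sign or symmetry is assumed.

\medskip

Which shapes $\mathcal S$ can take is an old question. In one dimension, blow-up points are isolated (Chen and Matano \cite{CM}). Finite sets and circles occur (Merle \cite{M}, Giga and Kohn \cite{GK}). If $u$ is not constant in space, $\mathcal S$ has locally finite length (Vel\'azquez \cite{V3}). A continuum of nondegenerate blow-up points is a $C^2$ curve (Zaag \cite{Z1,Z2}, see also Ghoul, Nguyen and Zaag \cite{GNZ}). We ask here whether $\mathcal S$ can have singular points, such as the center of a cross or the tip of a cusp.

\medskip

For $x\in\R^2$, the similarity variables are defined by
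\[
w_x(y,s)=\tau^{\frac1{p-1}}u(x+\sqrt\tau\,y,t),\qquad \tau=T-t=e^{-s}.
\]
If $a\in\mathcal S$, then $w_a\to\kappa=(p-1)^{-1/(p-1)}$, up to a change of sign \cite{GK}. Unless $u$ is constant in space, Vel\'azquez \cite{V2} showed that either the convergence has rate $1/s$, in which case one sets $m(a)=2$, or
\begin{equation}\label{Am}
w_a(y,s)-\kappa\sim-\frac\kappa{p-1}\,e^{-(\frac m2-1)s}\,(e^{-\Delta}B)(y).
\end{equation}
Here the order $m=m(a)\ge4$ is even, and $B\not\equiv0$ is a nonnegative homogeneous polynomial of degree $m$. The operator $e^{-\Delta}$ turns monomials into Hermite polynomials.

\medskip

Blow-up points can accumulate at $a$ only along the real zero lines of $B$, so $a$ is isolated when $B$ is definite \cite{V1}. For degenerate $B$, Merle and Zaag \cite{MZ1} proved that a sequence of blow-up points $a_n\to a=0$ satisfies, after an extraction and a change of axes, either $a_{n,1}=o(a_{n,2}^2)$ or $a_{n,1}\sim La_{n,2}^\beta|\log a_{n,2}|^\alpha$, with finitely many rational choices of $(\alpha,\beta)$. For $m=4$, the exponents left are $\alpha=0$ and $\beta\in\{\frac32,2\}$. This allows a cross, a cusp, or several tangent parabolas. In \cite{MZ2}, they constructed solutions with $B=Cy_1^2y_2^2$ which blow up at one point only, by imposing a large term of order six along the axes. It is natural to expect that canceling all such terms would produce a cross. We show that they cannot all be canceled.

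\medskip

In the statements, the origin is a blow-up point satisfying \eqref{Am}. We first remove the logarithms in \cite{MZ1} and continue the expansion to all orders.

\begin{propo}[Puiseux expansion of neighboring blow-up points for $m\ge4$]\label{P1}
Let $a_n\to0$ be non-zero blow-up points. Up to a subsequence and a rotation, $a_{n,2}>0$, and there are an integer $\iota\ge1$ and real numbers $c_j$ such that, for every $K$,
\[
a_{n,1}=\sum_{\iota<j<K}c_j\,a_{n,2}^{j/\iota}+O\big(a_{n,2}^{K/\iota}\big).
\]
\end{propo}

The first main result says that a degenerate profile can by itself force isolation.

\begin{thm}[Rigidity of the profile at a non-isolated point]\label{T2}$ $\\
(i) Let $p>1$ and $m=4$. If the origin is not isolated in $\mathcal S$, then $B(y)=Cy_1^4$ after a rotation.\\
(ii) Let $B$ be a nonnegative form of degree $m\ge4$ whose real zero lines all have multiplicity exactly two. There is $p(B)>1$ such that, for $1<p<p(B)$, every blow-up point with form $B$ is isolated.
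\end{thm}

\begin{nb}
Item (i) is optimal: the one-dimensional solutions of order four of Bricmont and Kupiainen \cite{BK} blow up on a line. It shows in particular that \emph{every} blow-up point with the cross-shaped profile of \cite{MZ2} is isolated.
\end{nb}

The second main result describes the blow-up set in the remaining quartic case.

\begin{thm}[No branching of the blow-up set when $m=4$]\label{T3}
Let $p>1$ and $B(y)=Cy_1^4$. There is $\varphi\in C^\infty(\R)$, with $\varphi(0)=\varphi'(0)=0$, such that for every $K$,
\[
a_1=\varphi(a_2)+O(|a|^K)\quad\mbox{as }a\to0,\ a\in\mathcal S.
\]
\end{thm}

\begin{nb}
Consequently, at a point of order four, the regime $a_{n,1}\sim La_{n,2}^{3/2}$ does not occur, and $L$ is unique in the quadratic regime. No fractional power appears at any later order either. Two branches on the same side of the point cannot have a finite order of contact.
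\end{nb}

\begin{nb}
We do not exclude branches with contact of infinite order. We do not know whether item (ii) of Theorem \ref{T2} holds for all $p$ when $m\ge6$.
\end{nb}

Here is the idea of the proof. Put
\[
q=\frac p{p-1}>1.
\]
Along a branch of blow-up points, $(w/\kappa)^{1-p}\approx1+b(s)(y_1^2-2)$ with $b'=-4qb^2$ (for this classical law in a nearly flat regime, see \cite{FKW}). Diffusion then delays blow-up by a multiple of Euler's integral
\[
\int_0^\infty\frac{b_0e^{-s}\,ds}{1+4qb_0s}\sim\sum_{j\ge0}(-4q)^j\,j!\,b_0^{j+1}.
\]
If the branch ends at a point of order $m\ge4$, then $b_0$ vanishes there. Since the blow-up time is constant on the branch, something has to cancel this divergent series. We prove that, when $m=4$, the rest of the solution only produces coefficients of size $(4+o(1))^jj!$. As $q>1$, no cancelation is possible.

\medskip

We start from the expansion and the change of center used in \cite{MZ1}. For ordinary differential equations, the transcendence of divergent invariant curves was studied by Rolin, Sanz and Sch\"afke \cite{RSS}, and the growth of their coefficients by Kristiansen and Szmolyan \cite{KS}. We also borrow the exponential weights of Davies \cite{Da}, and Dyn'kin's way of bounding Taylor coefficients through almost holomorphic extensions \cite{Dy}.

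Section \ref{S2} collects the analytic tools, and Section \ref{S3} proves the divergence. Section \ref{S4} proves Proposition \ref{P1} and reduces both theorems to one statement, which is established in Sections \ref{S5} and \ref{S6}.

\section{Complex deformations of the space variable}\label{S2}
Let $\rho=e^{-|y|^2/4}/(4\pi)$ and $\mathcal L=\Delta-\frac12y\cdot\nabla+1$. We use three known facts:\\
- $w_x$, hence also $\nabla w_x$, is bounded for large $s$, uniformly in $x$ \cite{GMS};\\
- $\|w_a(s)-\kappa\|_{L^2_\rho}\to0$, uniformly for $a\in\mathcal S$ near $0$ \cite[Proposition 4.1]{MZ1};\\
- $w_0-\kappa$ has an asymptotic expansion $\sum_{i\ge m-2}e^{-is/2}Q_i(y,s)$ with polynomial $Q_i$, valid to every order in $L^4_\rho$ and on compact sets \cite[Proposition 1]{MZ1}.

Where $w_x>0$, we set $f_x=(w_x/\kappa)^{1-p}-1$. Then
\begin{equation}\label{eqf}
\partial_sf=\mathcal Lf-q\,\frac{\nabla f\cdot\nabla f}{1+f},\qquad f_x(y,s)=f_0(y+xe^{s/2},s).
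\end{equation}
The function $f_0$ has an expansion of the same kind, starting with $e^{-(m/2-1)s}e^{-\Delta}B$. The dot product is bilinear on $\C^2$, and $|\cdot|$ is the Hermitian norm. We often label time by $\tau$.

\subsection{The equation on a contour}
Fix a smooth function $0\le\chi\le1$, equal to $1$ for $|X|\le1$ and to $0$ for $|X|\ge2$. A \emph{contour of scale} $\ell\ll1$ is a map
\[
\Psi(X)=\Phi\big(X+\chi(X/\ell)\zeta\big),\qquad\Phi(X)=(X_1+\phi(X_2),X_2),\qquad X\in\R^2.
\]
Here $\zeta\in\C^2$ with $|\zeta|\le\delta\ell$, and $\delta$ is a small constant. The fixed function $\phi\in C_c^\infty(\R)$ is real and polynomial near $0$, with $\phi(0)=\phi'(0)=0$ and $|\phi'|\le\delta$. We write $\nabla_\Psi=(D\Psi)^{-T}\nabla$ and $\Delta_\Psi=\nabla_\Psi\cdot\nabla_\Psi$.

\begin{lem}[Gaussian estimate]\label{Lgauss}
Let $0<\epsilon\le\frac1{10}$ and $\delta\le\delta(\epsilon)$. Then $e^{t\Delta_\Psi}$ is uniformly bounded on $L^\infty$ for $t\le\ell^2$. Moreover, let $D$ be bounded, with $|\partial_tD-\Delta_\Psi D|\le C_0|D|/\tau+G$ for $\tau_*\le\tau\le\tau_0\le\ell^2$. Then, for $X_0\in\R^2$,
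\[
|D(X_0,\tau_*)|\le C\Big(\frac{\tau_0}{\tau_*}\Big)^C\Big(\sup_{\tau=\tau_0}e^{-\psi}|D|+\sup\tau e^{-\psi}G\Big),\qquad
\psi=\frac{(1-\epsilon)|X-X_0|^2}{4(\tau-(1-\epsilon)\tau_*)}.
\]
\end{lem}
\begin{proof}
After scaling by $\ell$, the coefficients of $\Delta_\Psi$ are bounded with all their derivatives, and its principal part is $O(\delta)$-close to $\Delta$. For $t\le\ell^2$, its heat kernel $\Gamma$ and the gradient of $\Gamma$ therefore satisfy Gaussian bounds with some constants \cite[Chapter 9]{F2}. The energy estimate gives
\[
\|e^{\xi\cdot X}e^{t\Delta_\Psi}e^{-\xi\cdot X}\|_{L^2\to L^2}\le C_\delta\, e^{(1+C\delta)|\xi|^2t}.
\]
Use the kernel bounds on a small initial and a small final fraction of the time interval, use the energy estimate in between, and optimize in $\xi$. This gives $|\Gamma|\le Ct^{-1}e^{-(1-\epsilon/2)|X-X'|^2/4t}$. For $\tau'>\tau$, the Cauchy--Schwarz inequality yields
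\[
\psi(X',\tau')\le\psi(X,\tau)+\frac{(1-\epsilon)|X-X'|^2}{4(\tau'-\tau)}.
\]
We conclude by Duhamel's formula and Gronwall's lemma for $\sup e^{-\psi}|D|$.
\end{proof}

Fix $M_0$ large, and a compactly supported function $\mathcal N:\C\to\C$, of class $C^1$ in the real sense, such that $\mathcal N(w)=|w|^{p-1}w$ on $[-M_0,M_0]$ and $\mathcal N(w)=w^p$ for $\re w\ge0$, $|w|\le M_0$. Given a smooth real function $\omega(X,\tau)$ supported in $|X|\le4\ell$, let $W$ solve
\begin{equation}\label{eqW}
\partial_tW=\Delta_\Psi W+\tau^{-q}e^{\mathrm ip\omega}\mathcal N\big(e^{-\mathrm i\omega}\tau^{\frac1{p-1}}W\big),\qquad W=u\circ\Psi\ \mbox{ at }\tau=\ell^2.
\end{equation}
In all our applications, for $\tau$ near $\ell^2$ and $|X|\le4\ell$, the function $\omega$ is small and $\tau^{1/(p-1)}u$ is holomorphic and close to $\kappa$ near $\Psi(X)$. So $u\circ\Psi$ solves \eqref{eqW} near the initial time. The solution $W$ exists for all $0<\tau\le\ell^2$, and $W$ and $\nabla W$ are bounded by powers of $1/\tau$. If $\zeta$ is real and $\omega=0$, then $W=u\circ\Psi$.

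We call a point \emph{regular} if the argument of $\mathcal N$ lies in the open half-disc $\{\re w>0,\ |w|<M_0\}$. At such a point the nonlinearity is $W^p$, and $\omega$ only selects its determination.

\begin{lem}[Dependence on the contour]\label{Lvar}
Let $\zeta,\ell,\omega$ depend smoothly on a real parameter $\mu$. Then $D=\partial_\mu W-\partial_\mu\Psi\cdot\nabla_\Psi W$ vanishes at $\tau=\ell^2$ and satisfies the inequality of Lemma \ref{Lgauss}. The source $G$ is supported at the non-regular points with $|X|\le4\ell$, and is polynomially bounded in terms of $1/\tau$, $\partial_\mu\Psi$, $\partial_\mu\omega$ and $\nabla\omega$.
\end{lem}
\begin{proof}
The field $\partial_\mu-\partial_\mu\Psi\cdot\nabla_\Psi$ commutes with $\nabla_\Psi$, since the commutators are fields in $X$ which annihilate $\Psi$. It also annihilates $u\circ\Psi$. Apply it to \eqref{eqW}. For $|X|>4\ell$ it is the real field $\partial_\mu$, and $\omega=0$. At regular points, the nonlinearity is holomorphic in $W$ and locally independent of $\omega$.
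\end{proof}

\subsection{Holomorphic extension to large balls}
\begin{lem}\label{Lhol}
There is $c_1>0$ with the following properties.\\
(i) For large $s$ and complex $|x|\le e^{-s/2}$, the function $f_x(\cdot,s)$ is holomorphic and bounded by $\frac12e^{-c_1s}$ for $|y|\le2e^{c_1s}$. For every $K$, a truncation of the expansion of $f_0$ is accurate to $O(e^{-Ks})$ on a complex ball $|y|\le e^{cs}$, with $c=c(K)>0$.\\
(ii) Given $K$, let $a\in\mathcal S\setminus\{0\}$ be small enough and $s_a=-2\log|a|$. For $s_a\le s\le Ks_a$, the function $f_a(\cdot,s)$ is holomorphic and bounded by $\frac12|a|^{c_1}$ for $|y|\le2|a|^{-c_1}$.
\end{lem}
\begin{proof}
We first claim the following, for some $c>0$ and all small $\eta$. If $\|w_a-\kappa\|_{L^2_\rho}\le\eta$ on $[s-|\log\eta|,s]$, then $w_a(\cdot,s)$ is holomorphic for $|y|\le\eta^{-c}$, with $|w_a-\kappa|\le\eta^c$.

Translate $a$ to $0$, and take $\phi=0$, $\omega=0$, $\ell^2=e^{-s}\eta^{-3c}$. Interpolation with the $C^1$ bound gives $|w_a-\kappa|\le C\eta^{c_0}e^{|y|^2/20}$ for a universal $c_0>0$. By interior analyticity \cite{F1}, a bound of the same form holds on a fixed complex neighborhood of the real ball $|y|\le5$. Apply Lemma \ref{Lgauss} to $W-\kappa\tau^{-1/(p-1)}$. It gives $|\tau^{1/(p-1)}W-\kappa|\le C\eta^{c_0-Cc}$ for $|X|\le4\ell$ and $\tau\ge e^{-s}$. For small $c$, all these points are regular. By Lemma \ref{Lvar}, $W(0,e^{-s})$ is then holomorphic in $\zeta$ for $|\zeta|<\delta\ell$. It equals $u(\zeta)$ for real $\zeta$, which proves the claim.

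The claim with $\eta=e^{-s/4}$ gives the first part of (i). The second part follows from the two-constants theorem.

For (ii), put $V=w_a-\kappa$. We have $|\partial_sV-\mathcal LV|\le CV^2\le C|V|$. By the regularizing effect of $\mathcal L$ \cite{HV}, $\|V(s)\|_{L^4_\rho}\le C\|V(s-s^*)\|_{L^2_\rho}$ for a fixed $s^*$. Integrate the modes with eigenvalues $1$ and $\frac12$ from $+\infty$, and the others from $s_a$. In $L^2_\rho$, as $a\to0$, we get
\[
\|V(s)\|\le\|V(s_a)\|+o(1)\int_{s_a}^\infty\min\big(1,e^{(s-s')/2}\big)\|V(s'-s^*)\|\,ds'.
\]
The expansion of $w_0$ gives $\|V(s)\|\le Ce^{-s}$ for $s\le s_a$. Hence $\|V(s)\|\le C|a|^2e^{(s-s_a)/4K}$ for $s\ge s_a$, and the claim applies with $\eta=|a|^{1/2}$.
\end{proof}

\section{Divergence of the formal center-stable manifold}\label{S3}
We normalize a germ $f$ at $y=0$ by
\begin{equation}\label{defH}
\theta=\frac{f(0)}{1+f(0)},\qquad H(y)=1-\frac{1+f\big(\sqrt{1+f(0)}\,y\big)}{1+f(0)}=\sum_{|\alpha|\ge1}h_\alpha y^\alpha.
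\end{equation}
Write $g=\nabla H(0)$, $h=(h_\alpha)_{|\alpha|\ge2}$ and $\lambda=\Delta H(0)+q\,g\cdot g$. Equation \eqref{eqf} becomes
\begin{gather}
\frac{\partial_s\theta}{1-\theta}=\theta-\lambda(1-\theta),\qquad\frac{\partial_sh_\alpha}{1-\theta}=\Big(1-\frac{|\alpha|}2\Big)h_\alpha+V_\alpha,\label{sys}\\
\sum V_\alpha y^\alpha=\Delta H+q\frac{\nabla H\cdot\nabla H}{1-H}-\lambda+\lambda\Big(H-\frac12y\cdot\nabla H\Big).\nonumber
\end{gather}
Give $h_\alpha$ the weight $|\alpha|$. Then $V_\alpha$ is a polynomial of weight $|\alpha|+2$. Put $\partial_\alpha=\partial/\partial h_\alpha$ and $\mathcal D=\sum_{|\alpha|\ge2}(\frac{|\alpha|}2-1)h_\alpha\partial_\alpha$. The graph $\theta=\Theta(h)$, $g=A(h)$ is invariant when, with $g=A(h)$ on the right-hand sides,
\begin{equation}\label{hom}
\begin{split}
(1+\mathcal D)\Theta&=\lambda(1-\Theta)+\sum_{|\alpha|\ge2}V_\alpha\partial_\alpha\Theta,\\
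(\tfrac12+\mathcal D)A&=-(V_\alpha)_{|\alpha|=1}+\sum_{|\alpha|\ge2}V_\alpha\partial_\alpha A.
\end{split}
\end{equation}
Induction on the weight $l$ gives a unique formal solution $\Theta=\Theta_2+\Theta_4+\cdots$, $A=A_3+A_5+\cdots$. By uniqueness, it is equivariant under rotations.

We call the indices $(2j,0)$ \emph{principal}, and write $\beta=h_{(2,0)}$. Given $1<\nu_1<q$ and positive constants $L_0,\eta,\sigma$, set
\[
E_\alpha=\nu_1^{|\alpha|/2}\binom{|\alpha|}{\alpha_1}^{1/2}\Big(1+\frac{|\alpha|}{L_0}\Big)^{-10},\qquad\G(x)=\Big(\frac{4qx}e\Big)^x.
\]
We define majorants $h^*=h^*(l)$, nonincreasing in $l$, by
\begin{gather*}
h^*_{(2,0)}=1,\qquad h^*_{(4,0)}=\sigma/l,\qquad h^*_{(2j,0)}=\eta E_{(2j,0)}\ \ (j\ge3),\\
h^*_{(1,1)}=h^*_{(0,2)}=\eta/l,\qquad h^*_\alpha=E_\alpha/l^2\ \mbox{ otherwise}.
\end{gather*}
For a polynomial of weight $l$, put $\|\sum c_\mu h^\mu\|=\sum|c_\mu|\,h^*(l)^\mu$.

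\begin{prop}[Exact rate of divergence]\label{Pdiv}
Take $L_0$ large, then $\eta$ small and $\sigma$ large.\\
(i) We have $\|\Theta_l\|+\|A_l\|\le l^C\G(l/2)$.\\
(ii) The restriction of $\Theta_l$ to the principal variables is $b_l\beta^{l/2}+\tilde\Theta_l$, where
\[
b_l>0,\qquad b_{l+2}/b_l=2ql+O(1),\qquad\|\tilde\Theta_l\|\le Cb_l/l.
\]
\end{prop}
\begin{proof}
We proceed in 3 steps.

\medskip

\textbf{Step 1: Action of the vector field on a monomial}

The binomial identities give
\begin{gather*}
\sum_i(\alpha_i+2)(\alpha_i+1)E_{\alpha+2e_i}\le\nu_1(|\alpha|+4)^2E_\alpha,\qquad E_{\alpha-2e_1}\le(1-c)E_\alpha,\\
\sum_{\alpha'+\alpha''=\alpha}(1+|\alpha'|)(1+|\alpha''|)E_{\alpha'}E_{\alpha''}\le C(1+|\alpha|)E_\alpha,
\end{gather*}
the second inequality holding for large $L_0$. So, for small $\eta$ and large $l$, multiplication by $\sum h^*_\alpha y^\alpha$ is a strict contraction on the series with coefficients $O((1+|\alpha|)E_\alpha)$. This controls the factor $1/(1-H)$.

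Let $V^*_\alpha$ be $V_\alpha$ with its coefficients replaced by their absolute values, evaluated at $g=0$, $h=h^*(l)$. With $c_0=q-\nu_1$, we obtain for large $l$
\begin{equation}\label{rates}
\frac{V^*_\alpha}{h^*_\alpha}\le
\begin{cases}
4q+C/l,&|\alpha|=2,\\
\nu_1(|\alpha|+4)^2+C|\alpha|,&|\alpha|\ge3\mbox{ odd},\\
\nu_1(|\alpha|+4)^2+C|\alpha|+c_0l\big(\frac{|\alpha|}2-1\big),&|\alpha|\ge4\mbox{ even}.
\end{cases}
\end{equation}
The first line is a direct computation. For the others, note that each term of $V_\alpha$ contains a variable of odd degree if $|\alpha|$ is odd, and a non-principal variable if $\alpha$ is not principal. The only contributions of size $l$ are then $Cl/\sigma$ for $\alpha=(4,0)$, and $C\eta l|\alpha|$ coming from $h^*_{(1,1)},h^*_{(0,2)}$. In both, $C$ is independent of $\eta$ and $\sigma$.

Consider a monomial $h^\mu$ of weight $l$. Let $l'$ be the total weight of its factors with $|\alpha|\ge3$. Let $d=\sum\mu_\alpha(\frac{|\alpha|}2-1)$, and let $d'$ be the part of this sum with even $|\alpha|$. The divisor of $h^\mu$ in \eqref{hom} is $\delta_\mu=1+d$ for even $l$ and $\delta_\mu=\frac12+d$ for odd $l$. In both cases, $\delta_\mu\ge1+d'$. Since $(|\alpha|+4)^2\le(|\alpha|-2)(l'+C)$ for $3\le|\alpha|\le l'$, we get
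\begin{equation}\label{rate}
\sum\mu_\alpha\frac{V^*_\alpha}{h^*_\alpha}\le2q(l-l')+2\nu_1l'd+c_0ld'+C\delta_\mu\le(2ql+C)\delta_\mu.
\end{equation}
For the last inequality, we used $c_0ld'\le2q(l-l')d'+c_0l'd$. If $l$ is even and $d\ge1$, the first inequality also gives the better bound
\begin{equation}\label{rate2}
\sum\mu_\alpha\frac{V^*_\alpha}{h^*_\alpha}\le\Big(\frac{3q+\nu_1}2\,l+C\Big)\delta_\mu.
\end{equation}

Finally, give $g$ the majorant $l^{-2}$. The terms of $V_\alpha$ containing $g$ add $O(|\alpha|E_\alpha l^{-2})$ to $V^*_\alpha$, and only $O(l^{-4})$ when $|\alpha|=2$. They add at most $C\delta_\mu$ to \eqref{rate}, for every monomial of weight at most $l$.

\medskip

\textbf{Step 2: The upper bound}

Let $\|\cdot\|'$ be the norm $\|\cdot\|$ with an additional factor $\delta_\mu$ on each monomial. Put $X_J=\|\Theta_{2J}\|'+(2J+1)^2\|A_{2J+1}\|'$. Every monomial of $A$ has a factor of odd degree, so $l^2h^*(l)^\mu$ is nonincreasing in $l$ for these monomials. Substituting $g=A(h)$, we deduce from \eqref{hom} and Step 1 that
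\[
X_{J+1}\le4qJX_J+\sum_{n\ge0}C^{n+1}\sum_{J_0+\dots+J_n=J,\ J_i\ge1}X_{J_0}\cdots X_{J_n}.
\]
Let $\Pi_J=\prod_{i=1}^J(4qi+C_1)$. Then $\Pi_i\Pi_j\le\Pi_{i+j}$ and $\binom{J-1}n\Pi_{J-1-n}\le\Pi_{J-1}/n!$. If $X_i\le X_1\Pi_{i-1}$ for $i\le J$, the double sum is at most $Ce^{CX_1}X_1\Pi_{J-1}$. With $C_1=Ce^{CX_1}$, the induction closes, and (i) follows.

\medskip

\textbf{Step 3: Positivity and the lower bound}

On the principal variables, $A=0$, $\lambda=2\beta$, $\Theta_2=2\beta$, and
\[
(1+\mathcal D)\Theta_{l+2}=\Big(\sum_jV_{(2j,0)}\partial_{(2j,0)}-2\beta\Big)\Theta_l.
\]
We have $V_{(2,0)}=4q\beta^2+12h_{(4,0)}$. For $j\ge2$, the coefficient of $\beta h_{(2j,0)}$ in $V_{(2j,0)}$ is $8qj-2(j-1)\ge4qj$, and all the other coefficients are nonnegative. By induction, $\Theta_l$ has nonnegative coefficients, and $b_{l+2}\ge(2ql-2)b_l$.

From \eqref{rate2}, we get $\|\tilde\Theta_{l+2}\|'\le(\frac{3q+\nu_1}2l+C)\|\tilde\Theta_l\|'+Cb_l$. So $x_l=\|\tilde\Theta_l\|'/b_l$ satisfies $x_{l+2}\le(1-c)x_l+C/l$ for large $l$, whence $x_l\le C/l$. Finally, $b_{l+2}\le(2ql-2)b_l+Cl\|\tilde\Theta_l\|'\le(2ql+C)b_l$. This proves (ii).
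\end{proof}

The distance to the truncated manifold is measured by
\[
Z^M=\Big(\theta-\sum_{l\le M}\Theta_l(h),\ g-\sum_{l\le M}A_l(h)\Big)\in\C^3.
\]
We write $Z^M(x,s)$ for its value on $f_x(\cdot,s)$.

\begin{lem}\label{Ltrunc}
Along \eqref{sys}, $\partial_sZ^M=\Lambda Z^M+\mathcal R$, where $\Lambda$ and $\mathcal R$ are polynomials in $(\theta,g,h)$. Let $\Lambda_0=\operatorname{diag}(1,\frac12,\frac12)$. If $|\theta|\le t$ and $|h_\alpha|\le t^{|\alpha|}$ for all $|\alpha|\ge1$, with $t\le M^{-C}$, then
\[
|\Lambda-\Lambda_0|\le M^Ct,\qquad|\mathcal R|\le(M^Ct)^M.
\]
\end{lem}
\begin{proof}
Write $\partial_sZ^M=(1-\theta)F(\theta,g,h)$. Define $\mathcal R$ as $1-\theta$ times the value of $F$ on the truncated graph, and define $\Lambda$ by the mean value formula in $(\theta,g)$. By \eqref{hom}, $\mathcal R$ has only terms of weight greater than $M$ in $h$. Also, $\Lambda=\Lambda_0$ at the origin. Since $t^{|\alpha|}\le(Clt)^{|\alpha|}h^*_\alpha(l)$ for $|\alpha|\ge2$, Proposition \ref{Pdiv} shows that $\Lambda$ and $\mathcal R$ are bounded when $t=M^{-C}$. Apply the Schwarz lemma to the scaling $(\theta,h_\alpha)\mapsto(z\theta,z^{|\alpha|}h_\alpha)$.
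\end{proof}

\section{Formal branches of the blow-up set for general $m\ge4$}\label{S4}
In this section, we prove Proposition \ref{P1}, then reduce Theorems \ref{T2} and \ref{T3} to Proposition \ref{Pkey} below.

\begin{proof}[Proof of Proposition \ref{P1}]
Let $\mathcal A$ be the ring of formal power series in $e^{-s/2}$ whose coefficients are polynomials in $(xe^{s/2},s)$. By \eqref{eqf} and Lemma \ref{Lhol}, the functions $\theta$ and $h_\alpha$ have expansions in $e^{-s}\mathcal A$, whose orders tend to infinity with $|\alpha|$. So the expansion of $Z^M$ converges to some $\hat Z\in\mathcal A^3$ as $M\to\infty$. It satisfies $\partial_s\hat Z=\hat\Lambda\hat Z$, where $\hat\Lambda-\Lambda_0$ has entries in $e^{-s}\mathcal A$. Moreover, $\hat Z\ne0$: the leading coefficient of its first component is $B(xe^{s/2})$ plus terms of lower degree.

The matrix $\tilde\Lambda=e^{-s\Lambda_0}(\hat\Lambda-\Lambda_0)e^{s\Lambda_0}$ has entries in $e^{-s/2}\mathcal A$. At fixed $x$, the operator $\partial_s$ preserves each order of $\mathcal A$ and is onto. We may therefore solve $\partial_sU=\tilde\Lambda U$ with $U=I$ modulo $e^{-s/2}\mathcal A$. Then
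\[
Z_\infty=U^{-1}e^{-s\Lambda_0}\hat Z
\]
does not depend on $s$. It is a non-zero vector of real formal power series in $x$.

Let $a\in\mathcal S$ be small. Using Lemma \ref{Lhol}(ii), integrate the equation of Lemma \ref{Ltrunc} backward from $Ks_a$ to $s_a$. This gives $|Z^M(a,s_a)|\le C|a|^{(K-1)/2}+C|a|^{c_1M}$. Since $|a|e^{s_a/2}=1$ and $K,M$ are arbitrary, $Z_\infty(a)=O(|a|^\infty)$, in the sense of truncations.

After an extraction and a rotation, $a_n/|a_n|\to e_2=(0,1)$. By the Weierstrass and Puiseux theorems, a non-zero component of $Z_\infty$ is the product of a unit, a power of $x_2$, and finitely many factors $x_1-\gamma_1(x_2^{1/\iota})$. One of these factors is $O(|a_n|^\infty)$ along a subsequence. Its coefficients are real because the $a_n$ are real, and $\gamma_1(r)=O(r^{\iota+1})$ because $a_{n,1}=o(a_{n,2})$.
\end{proof}

Put $\gamma(r)=(\gamma_1(r),r^\iota)$. The proof shows that $Z_\infty(\gamma(r))=0$, hence $\hat Z(\gamma(r),s)=0$. Let $\hat f$ be the formal solution of \eqref{eqf} obtained by substituting $x=\gamma(r)$ in the expansion of $f_x$.

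\begin{lem}[No growing term along the branch]\label{Lformal}
We have
\[
\hat f=\sum_{i\ge0}e^{-is/2}\hat f_i(y,s;r),
\]
where each $\hat f_i$ is a power series in $r$ with coefficients polynomial in $(y,s)$. Moreover, $\gamma'(r)\cdot\nabla\hat f_0=0$.
\end{lem}
\begin{proof}
The coefficient of each power of $r$ is a Laurent series in $e^{-s/2}$. Suppose that one of them grows exponentially, and take the first one. By \eqref{eqf}, its leading term solves $\partial_s=\mathcal L$. That term is thus a multiple of $e^s$, or $e^{s/2}$ times a linear form. It appears in $(\theta,g)$ and not in $h$, which contradicts $\hat Z(\gamma(r),s)=0$. The last assertion is the coefficient of $e^{s/2}$ in the identity $\partial_r\hat f=e^{s/2}\gamma'\cdot\nabla\hat f$.
\end{proof}

Give $r$ the degree $1$ and $\sqrt\tau=e^{-s/2}$ the degree $\iota$. The part of $\hat f$ of lowest degree is then
\begin{equation}\label{lead}
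\tau^{-1}(e^{-\tau\Delta}B)(\sqrt\tau y+r^\iota e_2).
\end{equation}
In particular $B(e_2)=0$, so that $B=y_1^2B_1$ with $B_1\ge0$. We single out two cases:\\
- \textbf{Case I:} $B_1(e_2)>0$.\\
- \textbf{Case II:} $m=4$, $B=Cy_1^4$, and $(\hat f_0,\hat f_1)\ne(0,0)$.

\begin{prop}\label{Pkey}
If $m=4$, neither case occurs. If $m\ge6$, Case I does not occur when $q$ exceeds a constant depending only on $B$.
\end{prop}

\begin{proof}[Proof of Theorems \ref{T2} and \ref{T3}, assuming Proposition \ref{Pkey}]
If $m=4$ and $B_1(e_2)=0$, the nonnegative quadratic form $B_1$ is a multiple of $y_1^2$. This gives item (i) of Theorem \ref{T2}. Under the hypothesis of item (ii), every sequence $a_n$ would fall in Case I.

Now let $B=Cy_1^4$. Let $F(x)=B(x)+O(|x|^5)$ be the coefficient of $\tau^0s^0$ in the expansion of $\tau f_0(x/\sqrt\tau,s)$. The equation $\partial_1^3F=0$ defines a formal curve $x_1=\hat\varphi(x_2)=O(x_2^2)$, which depends only on $u$. The coefficient of $y_1^3s^0$ in $\hat f_1$ is $\partial_1^3F(\gamma(r))/6$. Hence
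\begin{equation}\label{axis}
\operatorname{ord}_r\big(\gamma_1-\hat\varphi(\gamma_2)\big)\ge\operatorname{ord}_r\hat f_1.
\end{equation}
As Case II is excluded, $\gamma_1=\hat\varphi(\gamma_2)$. Take $\varphi\in C^\infty$ with Taylor series $\hat\varphi$. Every sequence of blow-up points tending to $0$ has a subsequence on which $a_1-\varphi(a_2)=O(|a|^\infty)$, and Theorem \ref{T3} follows.
\end{proof}

\section{Almost holomorphic extension along a branch}\label{S5}
From now on, we assume that Case I or Case II holds. In Case I, let $\iota'=\iota$. In Case II, let $\iota'=\min(\frac12\operatorname{ord}_r\hat f_0,\operatorname{ord}_r\hat f_1)$. In the latter case $\iota'>\iota$, since \eqref{lead} does not depend on $r$. In both cases, put $2k=(m-2)\iota'$.

When $\sqrt\tau$ is given the degree $\iota'$, the part of $\hat f$ of lowest degree has degree $2k$. It solves the linear equation $\partial_s=\mathcal L$, so it has the form $\tau^{-1}(e^{-\tau\Delta}P)(\sqrt\tau y;r)$, with
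\[
P(v;r)=\begin{cases}B(v+r^\iota e_2)&\mbox{in Case I},\\ Cv_1^4+r^kP_3(v)+c_2r^{2k}v_1^2&\mbox{in Case II}.\end{cases}
\]
Here $P_3$ is a cubic form, $(P_3,c_2)\ne(0,0)$, and $P_3=0$ if $k$ is not an integer. The shape of the quadratic term comes from Lemma \ref{Lformal}.

Let $\gamma^L$ be the truncation of $\gamma$ at a large order $L$. Given a constant $K_0$ and a parameter $\varrho\to0$, we set
\[
\ell=K_0\varrho^\iota,\qquad d=\varrho^{\iota'},\qquad\mbox{so that }d^{m-2}=\varrho^{2k}.
\]

\subsection{Behavior of the solution near the complex branch}
\begin{lem}\label{Lnear}
Fix $K,K'$ and take $L$ large. Let $W$ solve \eqref{eqW}. Let $|X_0|\le C\ell$, $\varrho^K\le\bar\tau\le\ell^2$, and $r'\in\C$ with $|r'|\le C\varrho$. Put
\[
v_0=\Psi(X_0)-\gamma^L(r'),\qquad P_0=P(v_0;r'),\qquad\mu=|v_0|^2(|v_0|+d)^{m-2}.
\]
Assume that
\begin{equation}\label{om1}
\omega=o(1)\quad\mbox{wherever }\tau\ge\bar\tau\mbox{ and }|\Psi(X)-\gamma^L(r')|\le\varrho^{-1/10}\sqrt\tau.
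\end{equation}
(i) There is a truncation $\tilde f$ of $\hat f$ such that, for small $c>0$ and $|v_0|\le2\varrho^{-c}\sqrt{\bar\tau}$,
\[
W(X_0,\bar\tau)=\kappa\big[\bar\tau+\bar\tau\tilde f(v_0/\sqrt{\bar\tau},-\log\bar\tau;r')\big]^{-\frac1{p-1}}\big(1+O(\varrho^{K'})\big).
\]
(ii) Suppose that $\re(\bar\tau+P_0)\ge c_0(\bar\tau+\mu)$ with $0<c_0<1$, that $M_0>2\kappa\,(\bar\tau/\re(\bar\tau+P_0))^{1/(p-1)}$, and that
\begin{equation}\label{om2}
\omega=-\frac{\arg(\tau+P_0)}{p-1}+o(1)\quad\mbox{for }\tau\ge\bar\tau\mbox{ and }X-X_0=o(|v_0|).
\end{equation}
Then $W(X_0,\bar\tau)=\kappa(\bar\tau+P_0)^{-1/(p-1)}(1+o(1))$.
\end{lem}
\begin{proof}
(i) Let $U_1=\kappa(\tau+\tau\tilde f)^{-1/(p-1)}$, evaluated at $y=(\Psi(X)-\gamma^L(r'))/\sqrt\tau$. Choose the truncation first, then $c$ small. In the region $|X-X_0|\le2\varrho^{-c}\sqrt\tau$, we have $|y|\le5\varrho^{-c}$. There, by \eqref{om1}, $U_1$ solves \eqref{eqW} up to an arbitrarily high power of $\varrho$. By Lemma \ref{Lhol}(i), it agrees with $W$ at $\tau=\ell^2$ to the same accuracy. Apply Lemma \ref{Lgauss} to $W-\chi(\varrho^c(X-X_0)/\sqrt\tau)U_1$. The loss is $\varrho^{-CK}$, and the errors due to the cut-off carry the factor $\exp(-\varrho^{-2c}/8)$.

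(ii) We may assume that $K'$ is large. Put $\tau_*=\varrho^{2c}|v_0|^2$. If $\tau_*\le\bar\tau$, then $\tilde f=o(1)$ and $P_0=o(\bar\tau)$, so (i) suffices.

Otherwise, apply (i) at time $\tau_*$ on the ball $|X-X_0|\le2\varrho^{c/2}|v_0|$. For small $c$, the terms of $\tilde f$ of degree greater than $2k$ are $O((d+\sqrt{\tau_*})^{m-2})$ there. By the homogeneity of $P$, it follows that $\tau_*\tilde f=P_0+O(\varrho^{c/2}\mu)$ on this ball. With the exact solution $U_2=\kappa(\tau+P_0)^{-1/(p-1)}$, this reads $W=U_2+U_2^pE_*$, where $E_*=O(\varrho^{c/2}\mu)$.

The function $U_2+U_2^pE$ solves $\partial_tU=\Delta_\Psi U+U^p$ when $E$ solves an equation of the form
\[
\partial_tE=\Delta_\Psi E+O\big(|E|^2/(\tau+\mu)^2\big).
\]
Solve it from $E(\tau_*)=\chi((X-X_0)/(\varrho^{c/2}|v_0|))E_*$. Since $\int_0^\infty(\tau+\mu)^{-2}d\tau=1/\mu$, we keep $E=O(\varrho^{c/2}\mu)$ until $\bar\tau$. By \eqref{om2}, $U_2+U_2^pE$ solves \eqref{eqW} on the half-size ball, where it equals $W$ at time $\tau_*$. By Lemma \ref{Lgauss}, the two functions differ at $(X_0,\bar\tau)$ by at most $\varrho^{-C}\exp(-\varrho^{-c}/8)$.
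\end{proof}

As a first consequence, $P(v;r)\ge0$ for real $v$ and $r$. Indeed, otherwise take $\Psi=\mathrm{Id}$, $\omega=0$, $r'=\pm\varrho$, and a real $v_0$ of size $d$ such that $P_0=-cd^m$. With $\bar\tau=(1+\epsilon)|P_0|$, item (ii) shows that $\sup w\ge\kappa\epsilon^{-1/(p-1)}$ for every $\epsilon>0$, although $w$ is bounded.

In Case II, this forces $c_2>0$, $k\in\mathbb N$, and $P_3=c_3v_1^3$. In both cases, we now rescale $r$ so that the quadratic part of $P$ is $r^{2k}v_1^2$. The component $\gamma_2$ becomes a positive multiple of $r^\iota$. When $m=4$, we then have $P=v_1^2Q(v,r^k)$, where $Q$ is a nonnegative quadratic form on $\R^3$ with $Q(0,1)=1$. Therefore
\begin{equation}\label{sharp}
\re Q(X,z)=Q(X,\re z)-(\operatorname{Im}z)^2\ge-|z|^2,\qquad X\in\R^2,\ z\in\C.
\end{equation}
This inequality is the reason why every $p$ is allowed when $m=4$.

\subsection{The extension}
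\begin{prop}\label{Pext}
If $m=4$, let $\nu>1$ be arbitrary. If $m\ge6$, let $\nu$ be a large constant depending only on $B$. Fix $K$ and take $L$ large. For small $\tau_1=e^{-s_1}$, there is a $C^1$ function $\mathcal F(\varrho,r,y)$, defined for complex $r,y$ in the region
\[
\varrho^K\le\tau_1\le\varrho^{10mk},\qquad|r|\le\varrho,\qquad|y|^2\le\varrho^{-2k}/\nu,
\]
with the following properties:\\
(i) $\mathcal F=f_{\gamma^L(r)}(y,s_1)$ for real $r$ and $y$;\\
(ii) $\mathcal F=r^{2k}y_1^2+o(1)$ uniformly, and its first derivatives are $O(\varrho^{-C})$;\\
(iii) $|\partial_\varrho\mathcal F|+|\bar\partial_{r,y}\mathcal F|\le\varrho^{-C}\exp\big(-\frac14(\varrho^{-2k}/\nu-|y|^2)\big)$.
\end{prop}
\begin{proof}
We proceed in 3 steps.

\medskip

\textbf{Step 1: Choice of the contour}

In Case I, take $\phi=0$. In Case II, let $\phi$ coincide near $0$ with a long truncation of $\hat\varphi$. Then $\gamma_1^L-\phi(\gamma_2^L)=O(r^k)$ by \eqref{axis}, whose proof did not use Proposition \ref{Pkey}. Choose $\zeta$ so that $\Psi(0)=\gamma^L(r)+\sqrt{\tau_1}y$, and $K_0$ so that $|\zeta|\le\delta\ell$. Put
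\[
v(X)=\Phi^{-1}\Psi(X)-\Phi^{-1}\gamma^L(r),\qquad\bar P(X)=P(v(X);r).
\]
We claim that, for $|X|\le4\ell$,
\begin{equation}\label{lower}
\re\bar P(X)\ge-(\nu_0+o(1))\,\varrho^{2k}\big(|X|+\sqrt{\tau_1}|y|\big)^2,\quad\mbox{with }\nu_0=1\mbox{ if }m=4.
\end{equation}
For $|X|\le\varrho d$, we have $|\bar P|\le(1+o(1))\varrho^{2k}|v(X)|^2$, and the claim is clear. For $|X|\ge\varrho d$, the shift $\sqrt{\tau_1}y=O(\varrho^{4mk})$ is negligible, and there are three situations:\\
- In Case I with $m=4$, we have $\bar P=X_1^2Q(X,\chi(X/\ell)r^k)+o(\varrho^{2k}|X|^2)$, and \eqref{sharp} applies.\\
- In Case I with $m\ge6$, we use $|\bar P|\le C|v|^2(|v|+d)^{m-2}$. We fix $\epsilon=\frac1{10}$ in Lemma \ref{Lgauss}, so that $K_0$ and $\nu_0$ depend only on $B$.\\
- In Case II, \eqref{sharp} applies in the same way for $|X|\le\ell$. For $|X|\ge\ell\gg d$, the claim follows from the next estimate, which holds for all $|X|\le4\ell$ because $v_1(X)=X_1+O(d)$:
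\begin{equation}\label{far}
\bar P(X)=CX_1^4+O(d|X_1|^3+d^4).
\end{equation}

For $\tau\ge\tau_1$, set
\[
\mathcal E=\nu_0\varrho^{2k}\Big(\frac{|X|^2}{\tau-(1-\epsilon)\tau_1}+|y|^2\Big).
\]
By \eqref{lower} and the Cauchy--Schwarz inequality, $\re(\tau+\bar P)\ge\epsilon\tau$ where $\mathcal E\le1-3\epsilon$. Let $\tilde\chi(\mathcal E)$ be a cut-off supported in that region and equal to $1$ for $\mathcal E\le1-4\epsilon$. We define $W$ by \eqref{eqW}, with $M_0$ large in terms of $\epsilon$, and with
\[
\omega=-\frac1{p-1}\,\chi\Big(\frac X{2\ell}\Big)\tilde\chi(\mathcal E)\arg(\tau+\bar P).
\]
For $2\ell\le|X|\le4\ell$ and $\mathcal E\le1$, we have $\tau\ge\varrho^{2k}\ell^2$. In both cases, this gives $\tau+\bar P=(\tau+B(X))(1+o(1))$. So the first cut-off changes $\omega$ only by $o(1)$.

\medskip

\textbf{Step 2: The points of a large paraboloid are regular}

We show that
\begin{equation}\label{good}
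W=\kappa(\tau+\bar P)^{-\frac1{p-1}}(1+o(1))\quad\mbox{for }|X|\le4\ell,\ \ \tau_1\le\tau\le\ell^2,\ \ \mathcal E\le1-5\epsilon.
\end{equation}
Consider a sequence of such points $(X_0,\bar\tau)$ with $\varrho\to0$. After an extraction, there are two possibilities.

Suppose first that $|X_0|=O(d)$, which is always so in Case I. Apply Lemma \ref{Lnear}(ii) with $r'=r$. Here $|v_0|\le C(|X_0|+\sqrt{\tau_1}|y|)$ and $\mu=O(\bar\tau)$. For $X-X_0=o(|v_0|)$ and $\tau\ge\bar\tau$, we have $\bar P(X)=P_0+o(\mu)$ and $\mathcal E\le1-4\epsilon$. This gives the lower bound on $\re(\bar\tau+P_0)$ and \eqref{om2}. Condition \eqref{om1} follows from $|\bar P|\le C\ell^2|v(X)|^2$.

Suppose next that $|X_0|/d\to\infty$. We are then in Case II, and $\bar\tau\gg d^4$. Choose $r'$ such that $\gamma^L_2(r')=\Psi_2(X_0)$. Then $|r'|\le C\varrho$ and $v_0=(X_{0,1}+O(d),0)$. So $P_0$ has the same expansion \eqref{far} as $\bar P(X_0)$, and both equal $CX_{0,1}^4+o(\bar\tau+X_{0,1}^4)$. The lower bound and \eqref{om2} follow as before. In the region of \eqref{om1}, we have $|\bar P|\le C(d^4+\varrho^{-2/5}\tau^2)=o(\tau)$. Lemma \ref{Lnear}(ii) applies again, and \eqref{good} is proved.

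\medskip

\textbf{Step 3: Conclusion}

Define $\mathcal F=(\tau_1^{1/(p-1)}W(0,\tau_1)/\kappa)^{1-p}-1$, with the determination selected by $\omega$. Put $\nu=\nu_0/(1-6\epsilon)$, which is arbitrarily close to $1$ when $m=4$. For real $r,y$, the contour is real and $\omega=0$, which gives (i). Estimate \eqref{good} gives the asymptotics in (ii).

By \eqref{good}, the non-regular points with $|X|\le4\ell$ satisfy $\mathcal E>1-5\epsilon$. At these points, the weight of Lemma \ref{Lgauss} centered at $(0,\tau_1)$ satisfies $4\psi\ge\varrho^{-2k}/\nu-|y|^2$. Since $\Psi(0)$ is holomorphic in $(r,y)$ and independent of $\varrho$, Lemmas \ref{Lgauss} and \ref{Lvar} give (iii) and the bound on the first derivatives.
\end{proof}

\section{The obstruction beyond all orders}\label{S6}
This section is devoted to the proof of Proposition \ref{Pkey}. Under its hypotheses, Proposition \ref{Pext} holds with some $\nu<q$. We choose large constants $K_1\ll K_2\ll K\ll L$, in this order, then let $N\to\infty$ along the multiples of $2k$. We set
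\[
\tau_1=e^{-s_1}=N^{-K},\qquad S_*=N^{K_2},\qquad S_1=4\sqrt N,\qquad M=\lceil3N/c_1\rceil.
\]
In a power $N^C$, the exponent $C$ is independent of $K_1,K_2,K,L$. We proceed in 5 steps:\\
- In Steps 1 and 2, we bound the Taylor coefficients of the solution along $\gamma^L$ at time $s_1$, up to the order $N$.\\
- In Step 3, we deduce that one coefficient of $Z^M$ is large.\\
- In Steps 4 and 5, we show that the existence of the branch forces it to be small.

\bigskip

\textbf{Step 1: Normalization}

Let $O(r)$ be the analytic family of rotations, with $O(0)=I$, which sends $e_2$ to the tangent line of $\gamma^L$. Put $x(r,z)=\gamma^L(r)+z\sqrt{\tau_1}e_1$. From now on, $\theta$ and $H$ are associated by \eqref{defH} with $f_{x(r,z)}(O(r)y,s_1)$.

By Lemma \ref{Lformal}, $\hat f_0$ depends only on $y_1$ in the frame tangent to $\gamma$. It is also even in $y_1$. Indeed, the first term in $r$ of its odd part would be a polynomial solution of $\partial_s=\mathcal L$, hence a multiple of $y_1^2-2$. In the same way, the equations \eqref{sys} with $|\alpha|\ge4$ have no polynomial solution without a source, and the first source is $4q\beta^3$. So, for $\hat f_0$,
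\begin{equation}\label{low}
\beta=-r^{2k}(1+O(r)),\qquad h_{(4,0)}=-4q\,r^{6k}(1+O(r)),
\end{equation}
with coefficients polynomial in $s$. At time $s_1$ and $z=0$, the true Taylor coefficients of order up to $L/2$ differ from these by $O(N^{-K/3})$.

We replace $r$ by a real polynomial $r+O(r^2)$, with coefficients bounded by powers of $\log N$, so that the first series in \eqref{low} becomes $-r^{2k}+O(r^L)$ at $s=s_1$.

Increase $\nu$ slightly, keeping $\nu<q$, and fix $\nu_1\in(\nu,q)$ in Proposition \ref{Pdiv}. Proposition \ref{Pext} provides extensions of $\theta$ and $H$, depending on a parameter $S$, to the region
\[
N^{1/4}\le S\le S_*,\qquad|r|^{2k}\le(\nu S)^{-1},\qquad|y|^2\le S,\qquad|z|\le2.
\]
Thanks to the increase of $\nu$, they are defined on a slightly larger region, and satisfy
\begin{equation}\label{dbar}
H=-r^{2k}y_1^2+o(1),\qquad|\partial_SH|+|\bar\partial H|\le e^{-2cS}e^{-(S-|y|^2)/4}.
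\end{equation}
The function $\theta$ satisfies the same estimates with $y=0$. We claim that
\begin{equation}\label{sym}
|H(y)-H(-y_1,0)|\le N^{-K_1}\qquad\mbox{for }S=S_1,\ z=0.
\end{equation}
Let $r$ and $y$ be real first. Apply Lemma \ref{Lnear}(i) with $\Psi=\mathrm{Id}$, at the earlier time $\tau=N\tau_1$. On a ball of radius $N^c$ in similarity variables, the solution is within $N^{-K/4}$ of an even function of $y_1$. Compare $u$ with its image under the rigid motion which corresponds at time $s_1$ to $y'\mapsto(-y_1',y_2'-y_2)$. Lemma \ref{Lgauss} bounds the rescaled difference at the point $(y,s_1)$ by $N^{C-K/4}$. For complex $r,y$, apply the two-constants theorem on complex lines, after correcting $H$ by a Cauchy transform of $\bar\partial H$. The rescaled domain has a fixed shape, so \eqref{sym} follows for $K$ large.

\bigskip

\textbf{Step 2: Bounds on the Taylor coefficients}

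For $1\le|\alpha|\le M$ and $|z|\le1$, write the true Taylor series in $r$ as
\[
h_\alpha=r^{k|\alpha|}\sum_ic_{\alpha,i}(z)\,r^i\pmod{r^{N+1}}.
\]
The index $i$ may be negative. Put $j=k|\alpha|+i$, $J=j/2k$, $a=|\alpha|/2$ and $C_\alpha=\big((|\alpha|+1)\binom{|\alpha|}{\alpha_1}\big)^{1/2}$. For $1\le t^2\le S$, we have
\begin{equation}\label{cauchy}
|c_{\alpha,i}|\le C_\alpha t^{-2a}\Big[(\nu S)^J\sup|H|+\sup_{S'\ge S}(\nu S')^Je^{-cS'-(S'-t^2)/4}\Big]+e^{-N^2},
\end{equation}
where $\sup|H|$ is taken at the parameter $S$.

To see this, start at $S=S_*$, on the polydisc $|r|\le\tau_1$, $|y_1|,|y_2|,|z|\le2$. The extension is within $e^{-cS_*}$ of its Cauchy integral, and it equals the true holomorphic function at real points. On the half-size polydisc, the two functions thus differ by at most $e^{-c'S_*}$. So $c_{\alpha,i}$ is given, up to $\frac12e^{-N^2}$, by the usual torus integral of the extension. Move the torus to $|y_n|=t(\alpha_n/|\alpha|)^{1/2}$, $|r|^{2k}=(\nu S')^{-1}$, with $S'=S_*$. Then decrease $S'$ to $S$. The variation of the integral involves only $\bar\partial H$ and $\partial_SH$, and \eqref{dbar} gives \eqref{cauchy}.

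The same bound applies to $H+r^{2k}y_1^2$ and to $H(y)-H(-y_1,0)$. Note that $C_\alpha\nu^a\le C(1-c)^{|\alpha|}E_\alpha$. We make three choices of $(S,t)$:
\begin{align}
|c_{\alpha,i}|&\le CE_\alpha(\nu S_*)^{i/2k}&&\mbox{if }i<0,\label{ca}\\
|c_{\alpha,i}|&\le\epsilon_\alpha E_\alpha(\nu S_1)^{i/2k}&&\mbox{if }i\ge0,\ j\le\sqrt N,\label{cb}\\
|c_{\alpha,i}|&\le CE_\alpha(1-c)^j\,\G(J)/\G(a)&&\mbox{if }i\ge0,\ j\ge\sqrt N.\label{cc}
\end{align}
The first two come from $S=t^2=S_*$ and $S=t^2=S_1$. The third comes from $t^2=4a$ and $S=\max(t^2,N^{1/4})$, since $\sup_S S^Je^{-S/4}=(4J/e)^J$ and $\nu<q$. In \eqref{cb}, $\epsilon_\alpha$ is bounded. It is uniformly $o(1)$ for $\alpha\ne(2,0)$. By \eqref{sym}, it is $O(N^{-K_1})$ if $z=0$ and $\alpha$ is not principal. The coefficients of $\theta$ obey \eqref{cb} and \eqref{cc} with $\alpha=0$.

\bigskip

\textbf{Step 3: Substitution in the formal manifold}

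Fix $N^{3/4}\le j_0\le N$ and $2\le l\le M$. Put $i_0=j_0-kl$ and $i_0^+=\max(i_0,0)$. Define $R$ by
\[
R^{-i_0}=\G(j_0/2k)/\G(l/2),
\]
and by continuity if $i_0=0$. Then $R^{-2k}$ is comparable to $\max(j_0,l)$. For $|\alpha|\le l$ and a small $c'>0$, set
\[
[h_\alpha]=\sum_i|c_{\alpha,i}|R^i(1+c')^{|i|}\pi_i,\qquad
\pi_i=\begin{cases}N^{|i|},&i<0,\\1,&0\le i\le i_0^+,\\N^{i_0^+-i},&i>i_0^+.\end{cases}
\]
If some indices have a sum $i\le i_0$, the product of their weights $\pi$ is at least $\max(1,N^{-i})$. Consequently, for a polynomial $\mathcal P$ of weight $l$,
\begin{equation}\label{subst}
\big|\mbox{coefficient of }r^{kl+i}\mbox{ in }\mathcal P(h)\big|\le2\|\mathcal P\|\,R^{-i}(1+c')^{-|i|}\min(1,N^i),\qquad i\le i_0,
\end{equation}
provided that $[\beta]\le1+1/l$ and $[h_\alpha]\le h^*_\alpha(l)$ for the other indices.

Let us check this condition. Since $\log\G$ is convex and $a\le l/2$, we have $\pi_iR^i\G(J)/\G(a)\le1$ for $i\ge0$. So the terms \eqref{cc} contribute $O(N^{-\infty})E_\alpha$. The terms \eqref{ca} contribute $O(N^{-K_1})E_\alpha$, as $K_2$ is large. The terms \eqref{cb} are bounded by a geometric series of ratio $O(N^{-1/8k})$. For $\beta$ and $h_{(4,0)}$, we use \eqref{cb} when $i\ge16kK_1$, and Step 1 for the smaller $i\ge0$. At $z=0$, this gives
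\begin{gather*}
[\beta+r^{2k}]=O(N^{-K_1}),\qquad[h_{(4,0)}]\le CR^{2k}\le C/l,\\
[h_\alpha]=o(E_\alpha)\ \mbox{ for the other principal }\alpha,\qquad[h_\alpha]=O(N^{-K_1})E_\alpha\ \mbox{ otherwise}.
\end{gather*}
For $|z|\le1$, we have $[h_\alpha]\le CE_\alpha$, and the coefficients are holomorphic in $z$. With $\sigma$ large, the condition thus holds for $|z|\le N^{-5}$.

Write $Z^M(x(r,z),s_1)=\sum_jZ_j(z)r^j$, with components $Z^0,Z^1,Z^2$ in the rotated frame. Define $\G_j=\G(j/2k)$ for $j\ge N^{3/4}$, and $\G_j=(CN^{3/4})^{j/2k}$ for smaller $j$. Then
\begin{equation}\label{up}
|Z_j(z)|\le N^C\G_j\qquad\mbox{for }j\le N,\ |z|\le N^{-5}.
\end{equation}
For $j\ge N^{3/4}$, this follows from \eqref{subst} with $j_0=j$ and Proposition \ref{Pdiv}(i). For smaller $j$, take $j_0=\lceil N^{3/4}\rceil$ and use $R\le\G(j_0/2k)^{-1/j_0}$, which holds by convexity. The terms $\theta$ and $g$ are bounded directly by Step 2.

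Now take $z=0$. Let $h^0$ be obtained from $h$ by deleting the non-principal variables and replacing $\beta$ by $-r^{2k}$. The condition for \eqref{subst} holds for $h^0+t(h-h^0)$ when $|t|\le N^{K_1-3}$. By Cauchy's estimate in $t$, replacing $h$ by $h^0$ changes $Z_j(0)$ by at most $N^{C-K_1}\G_j$. Since $A(h^0)=0$ and $g$ is not principal,
\begin{equation}\label{small}
|Z^1_j(0)|\le N^{C-K_1}\G_j\qquad\mbox{for }j\le N.
\end{equation}

Put $N'=N-2k=kl'$. By Proposition \ref{Pdiv}(ii) and \eqref{subst}, the coefficient of $r^{N'}$ in $\sum_{l\le M}\Theta_l(h^0)$ is
\[
\pm b_{l'}+O\Big(\sum_l\frac{b_l}l\,\frac{\G(l'/2)}{\G(l/2)}(1+c')^{-|l-l'|}\Big)=\pm b_{l'}\big(1+O(1/N)\big).
\]
Here we used that consecutive terms of the sequence $b_l/\G(l/2)$ have ratio $1+O(1/l)$. The same fact gives $b_{l'}\ge N^{-C}\G_{N'}$. By \eqref{cc}, the corresponding coefficient of $\theta$ is exponentially smaller. Hence, for $K_1$ large,
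\begin{equation}\label{big}
|Z^0_{N'}(0)|\ge N^{-C}\G_{N'}.
\end{equation}

\bigskip

\textbf{Step 4: Exact vanishing along the formal branch}

Let $U(x;s,s')$ be the propagator of the matrix $\Lambda$ in Lemma \ref{Ltrunc}. For $s_1\le s\le s'$ and $|x|\le e^{-s'/2}$, Lemmas \ref{Lhol}(i) and \ref{Ltrunc} give $|U|\le1$ and $|\mathcal R(x,s')|\le e^{-c_1Ms'/2}$, since $K$ is large. The Taylor coefficients in $x$ of $U\mathcal R$, up to the order $N$, are therefore at most $e^{-Ns'}$. Let $T_N$ denote the Taylor polynomial of degree $N$ in $x$, and put
\[
Z^\sharp(x,s)=Z^M(x,s)+\int_s^\infty T_N\big[U(x;s,s')\mathcal R(x,s')\big]\,ds'.
\]
Then $\partial_sZ^\sharp=\Lambda Z^\sharp$, modulo terms of degree $N+1$ in $x$. At $s=s_1$, the correction is so small that \eqref{up}, \eqref{small} and \eqref{big} also hold for $Z^\sharp$.

Substitute $x=\gamma(r)$, and let $s\to\infty$ with $N$ fixed. By Lemma \ref{Lformal}, the coefficients of $Z^\sharp(\gamma(r),s)$ grow at most polynomially in $s$. The first non-zero one, if its order were at most $N$, would solve $Y'=\Lambda(0,s)Y$ and grow exponentially. Hence $Z^\sharp(\gamma(r),s)=O(r^{N+1})$.

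It follows that $\partial_{x_1}Z^\sharp(\gamma(r),s)$ solves the same linear equation modulo $r^N$. Now $\partial_{x_1}f_x=e^{s/2}\partial_{y_1}f_x$ and $\hat f_0=O(r^{2k})$. So its coefficients of order less than $2k$ grow at most polynomially, and they vanish too.

From now on, write $Z(r,z)=Z^\sharp(x(r,z),s_1)$ in the rotated frame. We have $\gamma(r)=x(r,\xi(r))$ for a formal series $\xi=O(r^L)$. We have proved that
\begin{equation}\label{vanish}
Z(r,\xi(r))=O(r^{N+1}),\qquad\partial_zZ(r,0)=O(r^{2k}).
\end{equation}

\bigskip

\textbf{Step 5: The contradiction}

On truncated series, we use the algebra norm $\|\sum c_jr^j\|_*=\sum|c_j|R_*^j$, where $R_*=\G_N^{-1/N}$ is comparable to $N^{-1/2k}$. Note that
\begin{equation}\label{weights}
\G_jR_*^j=(j/N)^{j/2k}\ \mbox{ if }j\ge N^{3/4},\qquad\G_jR_*^j\le(CN^{-1/4})^{j/2k}\ \mbox{ otherwise}.
\end{equation}
By \eqref{up}, $\|\partial_z^nZ(r,0)/n!\|_*\le N^{C+5n}$ modulo $r^{N+1}$.

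We first show that $r^{-2k}\partial_zZ^1(r,0)$ has an inverse of norm at most $N^C$ modulo $r^{N'+1}$. Split $\partial_zZ^1(r,0)$ according to the order $j$, with a large constant $C_2$:\\
- The orders $C_2\le j\le2N/3$ contribute $o(R_*^{2k})$, by \eqref{up} and \eqref{weights}.\\
- For $j<C_2$, the last factor in \eqref{subst} shows that all but a bounded number of weights $l$ contribute $o(1)$. The remaining terms are given by $\hat f$. So these coefficients are bounded by powers of $\log N$, and that of $r^{2k}$ is $-2+o(1)$, coming from $\partial_zg_1\approx2\beta$.\\
- The orders $j>2N/3$ give, after division by $r^{2k}$, an element of norm at most $N^C$ whose square is zero.\\
Our series is thus $-2+o(1)$ plus this last element, and the assertion follows.

Next, we prove by induction on $j\le N'$ that the truncation of $\xi$ at order $j$ has norm at most $N^{-K_1/2}$. By \eqref{vanish},
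\[
-Z^1(r,0)=\xi\cdot\sum_{n\ge1}\frac{\partial_z^nZ^1(r,0)}{n!}\,\xi^{n-1}\pmod{r^{j+2k+1}}.
\]
Since $\xi=O(r^L)$ and $L>2k$, we may replace $\xi$ inside the sum by its truncation at order $j-1$. The sum is divisible by $r^{2k}$. By the induction hypothesis, the quotient is within $N^{C-K_1/2}$ of $r^{-2k}\partial_zZ^1(r,0)$, so it has an inverse of norm at most $N^C$. Then \eqref{small} bounds the truncation of $\xi$ at order $j$ by $N^{C-K_1}\le N^{-K_1/2}$.

Finally, the first component of \eqref{vanish} gives, modulo $r^{N'+1}$,
\[
\|Z^0(r,0)\|_*\le\sum_{n\ge1}N^{C+5n}\|\xi\|_*^n\le N^{C-K_1/2}.
\]
On the other hand, \eqref{big} and \eqref{weights} give $\|Z^0(r,0)\|_*\ge N^{-C}$. For $K_1$ large, this is a contradiction. Proposition \ref{Pkey} is proved, and with it Theorems \ref{T2} and \ref{T3}.\qed

\end{document}
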